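\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title{Log Fano and weak Fano Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Fujita and Zeng proved that the anti-canonical bundle of a regular semisimple Hessenberg variety of type A is big whenever it is nef. We remove the nef hypothesis. Every connected regular semisimple Hessenberg variety of type A has big anti-canonical bundle, and is in fact log Fano, hence a Mori dream space. In every positive characteristic it is globally $F$-regular. We also extend their classification of weak Fano Hessenberg varieties to all classical Lie types.
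\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex algebraic group with a Borel subgroup $B$, and let $\mathfrak b\subset\mathfrak g$ be their Lie algebras. A Hessenberg space is a $B$-submodule $H\subseteq\mathfrak g$ containing $\mathfrak b$. It has the form $H=\mathfrak b\oplus\bigoplus_{\beta\in I}\mathfrak g_{-\beta}$ for a lower ideal $I$ in the set $\Phi^+$ of positive roots. For a regular semisimple element $S\in\mathfrak g$, De Mari--Procesi--Shayman \cite{DPS} studied the smooth projective variety
\[
\Hess(S,H)=\{gB\in G/B\mid \Ad(g^{-1})S\in H\}.
\]
It is connected exactly when $I$ contains all simple roots, which we assume throughout. In type A$_{n-1}$, the space $H$ is encoded by a non-decreasing function $h\colon[n]\to[n]$ with $h(i)\ge i+1$ for $i<n$, and the variety is
\[
\Hess(S,h)=\{V_\bullet\in Fl(\C^n)\mid SV_i\subseteq V_{h(i)}\text{ for all }i\}.
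\]

Abe--Fujita--Zeng \cite{AFZ} determined the functions $h$ for which the anti-canonical bundle of $\Hess(S,h)$ is nef, and proved that it is then big. They deduced that these varieties are log Fano and are Mori dream spaces. Nefness is a strong restriction: it forces $h(i+1)\le h(i)+2$ for all $i$, for instance. Our first result shows that it is not needed for any of these conclusions.

\begin{theoremA}
Let $X=\Hess(S,h)$, where $S$ is an $n\times n$ matrix with $n$ distinct eigenvalues over an algebraically closed field $\Bbbk$, and $h(i)\ge i+1$ for $1\le i<n$.
\begin{itemize}
\item[(1)] If $\Bbbk=\C$, then $-K_X$ is big, and $X$ is log Fano.
\item[(2)] If $\Bbbk$ has positive characteristic, then $X$ is globally $F$-regular.
\end{itemize}
\end{theoremA}

Smooth log Fano varieties are Mori dream spaces \cite[Corollary 1.3.2]{BCHM}. Nef line bundles have no higher cohomology on log Fano varieties, by Kawamata--Viehweg vanishing, and on projective globally $F$-regular varieties, by \cite[Corollary 4.3]{Sm}. This gives the following.

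\begin{corollary}\label{cor}
Let $X$ be as in Theorem~{\rm A}. Then $H^i(X,L)=0$ for all $i>0$ and all nef line bundles $L$ on $X$, over $\C$ and in every positive characteristic. Over $\C$, the variety $X$ is a Mori dream space. In particular, its Cox ring is finitely generated, its nef and effective cones are rational polyhedral, and every nef line bundle on it is semiample.
\end{corollary}

Our second result extends \cite[Theorem B]{AFZ} beyond type A.

\begin{theoremB}
Let $G$ be of type {\rm A}, {\rm B}, {\rm C}, {\rm D} or {\rm G}$_2$, and let $X=\Hess(S,H)$ be a connected regular semisimple Hessenberg variety over $\C$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $-K_X$ is nef;
\item[(ii)] $X$ is weak Fano, that is, $-K_X$ is nef and big;
\item[(iii)] $\sum_{\beta\in\Phi^+\setminus I}\langle\beta,\alpha^\vee\rangle\le2$ for every simple root $\alpha$.
\end{itemize}
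\end{theoremB}

We do not settle Theorem~B in types F$_4$, E$_6$, E$_7$ and E$_8$, nor the analogue of Theorem~A outside type A.

Besides \cite{AFZ}, the closest work is that of Brosnan--Hong--Lee \cite{BHL} on Lusztig varieties, a class containing the Hessenberg varieties of type A. They show that the boundary of a Bott--Samelson resolution is anti-canonical, and obtain a Frobenius splitting. They also state that this boundary supports an ample divisor, so that the open Lusztig cell is affine. From this they derive the vanishing in Corollary~\ref{cor} when the characteristic is zero or large, and the same statement would yield Theorem~A\,(1). However, it already fails for $h=(3,3,5,5,5)$, where the open cell contains a complete curve (Section~\ref{ss:example}). Our proofs do not use the results of \cite{BHL}.

For Theorem~A we use a polynomial family $F(t)$ of anti-canonical sections, whose member $F(0)$ plays the role of the boundary in \cite{BHL}. It is a product of minors of $g^{-1}Sg-t$. For the flag variety these minors are due to Deift--Li--Nanda--Tomei \cite{DLNT}, and minors of this kind were used for general $h$ by Panov \cite{Pa}. The main new step is Proposition~\ref{key}. It shows that one can construct enough further sections wherever $F(t)$ has no multiple root. Theorem~B has an independent proof. In place of the Richardson varieties of \cite{AFZ}, we study the differential of the anti-canonical morphism at one well-chosen point.

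\section{Basic definitions and notations}

\subsection{Charts and line bundles}
In this subsection $G$ is either as in the introduction, or is $SL_n$ over an algebraically closed field $\Bbbk$. In the latter case we take $\mathfrak g=\mathfrak{gl}_n$ and $H=\{x\mid x_{ij}=0\text{ for }i>h(j)\}$. Write $B=TU$, let $U^-$ be the opposite unipotent subgroup with Lie algebra $\mathfrak u^-$, and assume that $T$ centralizes $S$. For a weight $\lambda$, put $L_\lambda=G\times^B\Bbbk_{-\lambda}$. Let $\rho$ be the sum of the fundamental weights $\varpi_i$, and put
\[
X=\Hess(S,H),\qquad \xi=\sum_{\beta\in I}\beta=2\rho-\sum_{\beta\in\Phi^+\setminus I}\beta .
\]

For $v\in N_G(T)$, let $S_v=\Ad(v^{-1})S$. The map $u\mapsto\Ad(u^{-1})S_v-S_v$ is an isomorphism $U^-\to\mathfrak u^-$, because it is triangular with respect to height and no root vanishes on $S_v$. Hence we have charts
\begin{equation}\label{chart}
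X\cap vU^-B/B\cong H\cap\mathfrak u^-,\qquad \Ad((vu)^{-1})S=S_v+y,
\end{equation}
which cover $X$ and whose origins are the $T$-fixed points. The next lemma is well known; see \cite[Section 3]{AFZ} for type A.

\begin{lemma}\label{basic}
The variety $X$ is smooth and connected, and $\omega_X^{-1}\cong L_\xi$. The bundle $L_\lambda$ is nef on $X$ if and only if $\lambda$ is dominant.
\end{lemma}

\begin{proof}
By \eqref{chart}, $X$ is the transverse zero locus of a section of $G\times^B(\mathfrak g/H)$, and adjunction gives $\omega_X^{-1}\cong L_\xi$. For a simple root $\alpha$ with minimal parabolic subgroup $P_\alpha$, the curves $vP_\alpha/B$ lie in $X$ since $\Lie P_\alpha\subseteq H$. They connect all $T$-fixed points, and $L_\lambda$ has degree $\langle\lambda,\alpha^\vee\rangle$ on them. Finally, $L_\lambda$ is globally generated if $\lambda$ is dominant.
\end{proof}

\subsection{Log Fano and globally $F$-regular varieties}
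A smooth complex projective variety $X$ is \textbf{log Fano} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. We refer to \cite{KM} for singularities of pairs.

A smooth projective variety $X$ in positive characteristic is \textbf{globally $F$-regular} if, for every effective divisor $D$, the map $\O_X\to\mathrm{Fr}^e_*\O_X(D)$ splits for some $e\ge1$. By \cite[Theorem 3.10]{Sm}, it is enough to find one ample effective divisor $D$ with this property.

\section{Anti-canonical sections in type A}

In this section and the next, $G=SL_n$ with $n\ge2$. Let $A$ be the coordinate ring of the preimage of $X$ in $G$, which is an irreducible affine variety. The group $U$ acts on $A$ by right translation, and
\[
R=A^U=\bigoplus_\lambda R_\lambda,\qquad R_\lambda=H^0(X,L_\lambda).
\]
We regard $g$ and $x=g^{-1}Sg$ as matrices with entries in $A$. For a prime ideal $\p$ of a ring, $\Bbbk(\p)$ denotes its residue field. Intervals $(a,b]$ consist of integers.

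\subsection{A family of anti-canonical divisors}
Put $h(0)=0$ and $d(i)=h(i)-i$. For $1\le b<n$, let
\[
a(b)=\max\{0\le a<b\mid d(a)\le d(b)\}.
\]
With $a=a(b)$ and $d=d(b)$, we have $h(a)\le a+d$ and $h(b)=b+d$. So $S-t$ induces a map $V_b/V_a\to V_{b+d}/V_{a+d}$. Its determinant
\[
F_b(t)=\det\bigl((x-t)_{ij}\bigr)_{i\in(a+d,b+d],\ j\in(a,b]}
\]
is therefore $U$-invariant. We set $F(t)=\prod_{b=1}^{n-1}F_b(t)$.

\begin{lemma}\label{initial}
The main diagonals of the minors $F_b$ partition the set $\{(i,j)\mid j<i\le h(j)\}$. In particular $F(t)\in R_\xi[t]$. If $y_{ij}$ is given weight $(i-j)^2$ and $t$ weight $0$, then in each chart \eqref{chart}
\[
F(t)=\prod_{j<i\le h(j)}y_{ij}+(\text{terms of greater weight}).
\]
\end{lemma}

\begin{proof}
We have $d(i+1)\ge d(i)-1$ and $d(n)=0$. Hence, for $1\le e\le d(j)$, the position $(j+e,j)$ lies on the diagonal of $F_b$ exactly when $b$ is the least index $\ge j$ with $d(b)\le e$. This proves the first claim.

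In a chart, $x-t$ is lower triangular and its $(i,j)$-entry is homogeneous of weight $(i-j)^2$. Each term in the expansion of $F_b$ has $b-a(b)$ factors, and the mean of $i-j$ over these factors is $d(b)$. By strict convexity, the diagonal term is the only one of least weight.
\end{proof}

\subsection{Invariant bases}

\begin{proposition}\label{key}
Let $\p\subset R$ be a prime ideal. Suppose that $F(0)\notin\p$ and that the image of $F(t)$ in $\Bbbk(\p)[t]$ is squarefree. Then $R_\rho\not\subseteq\p$.
\end{proposition}

\begin{proof}
Let $O=R_\p$ and $A'=A\otimes_RO$, so that $(A')^U=O$. Let $g_1,\dots,g_n\in(A')^n$ be the columns of $g$, and let $\V_i$ be the $A'$-span of $g_1,\dots,g_i$. The group $U$ acts on $(A')^n$ coordinatewise. This action preserves each $\V_i$ and commutes with $S$, and we have $S\V_i\subseteq\V_{h(i)}$.

We construct $U$-invariant vectors
\[
v_i\in O^n\cap(g_i+\V_{i-1})\qquad(1\le i\le n).
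\]
This suffices. Indeed, $\det(v_1,\dots,v_n)=1$, so for each $i$ some coordinate of $v_1\wedge\dots\wedge v_i=g_1\wedge\dots\wedge g_i$ is not in $\p$. That coordinate lies in $R_{\varpi_i}$, and we take the product over $i<n$.

Put $v_1=g_1$, and suppose that $v_1,\dots,v_m$ are given, where $1\le m<n$. Let $a\ge0$ be maximal with $h(a)\le m$; then $a<m$. The position $(m+1,a+1)$ lies on the diagonal of some $F_b$. We have $d(b)=m-a\ge d(a)$, so $a(b)=a$. Put
\[
M=\V_b/\V_a,\qquad M'=\V_{h(b)}/\V_m,
\]
and let $\bar S,\bar\iota\colon M\to M'$ be induced by $S$ and by the identity. Since $F_b(0)$ is a unit of $O$, the map $\bar S$ is an isomorphism. The endomorphism $\phi=\bar S^{-1}\bar\iota$ of $M$ is $U$-equivariant, with characteristic polynomial
\[
\chi(r)=r^{b-a}F_b(1/r)/F_b(0)\in O[r].
\]
Thus $C=O[r]/(\chi)$ acts on the dual module $M^\vee$, with $r$ acting through $\phi$, and this action commutes with $U$.

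Consider the equivariant map
\[
\Theta\colon\Hom(M,\V_a)\to\Hom(M,\V_m),\qquad \Theta(z)=z-Sz\phi .
\]
In the bases $v_i$, it is the map $(M^\vee)^a\to(M^\vee)^m$ given by the matrix $E-rS'$ over $C$. Here $E$ and $S'$ are the matrices of the inclusion and of $S\colon\V_a\to\V_m$. Their entries are invariant, so they lie in $O$.

We claim that $E-rS'$ has rank $a$ modulo each maximal ideal of $C$. Such an ideal lies over $\p O$, since $C$ is finite over $O$. Let $r_0$ be the residue of $r$. The claim is clear if $r_0=0$. Otherwise $t_0=1/r_0$ is a root of the reduction of $F_b$. As $F$ is squarefree modulo $\p$, it is not a root of the reduction of $F_c$ for any $c\le a$. Define $b_1=a$ and $b_{i+1}=a(b_i)$, until $0$ is reached. The column sets of the minors $F_{b_i}$ partition $(0,a]$. Since $h(b_{i+1})\le b_{i+1}+d(b_i)$, their row sets are disjoint, and these rows form a block triangular $a\times a$ submatrix of $S'-tE$. Its determinant is $\prod_iF_{b_i}(t)$, which does not vanish at $t_0$. This proves the claim.

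It follows that $E-rS'$ has a left inverse over $C$, so $\Theta$ has a $U$-equivariant left inverse $\Xi$. For a linear section $s$ of $\V_b\to M$, the map $\delta(s)=s-Ss\phi$ takes values in $\V_m$. Any other section is $s+z$ with $z\in\Hom(M,\V_a)$, and
\[
\Xi\delta(s+z)=\Xi\delta(s)+z .
\]
So exactly one section $s$ satisfies $\Xi\delta(s)=0$, and by uniqueness it is $U$-equivariant. Then $Ss\bar S^{-1}$ is an equivariant section of $\V_{h(b)}\to M'$. The class of $g_{m+1}$ in $M'$ is invariant, and we let $v_{m+1}$ be its image under this section.
\end{proof}

\section{Log Fano Hessenberg varieties}

\subsection{Proof of Theorem~A\,(1)}
Let $\Bbbk=\C$. Put $f=F(0)$ and $D=\dv(f)$, and let $Q=(R_f)_0$ be the degree zero part of $R_f$.

\begin{lemma}\label{lc}
The pairs $(X,D)$ and $(X\times\A^1,\dv F(t))$ are log canonical.
\end{lemma}

\begin{proof}
In a chart, rescale $y_{ij}$ by $z^{(i-j)^2}$ and let $z\to0$. By Lemma~\ref{initial}, this degenerates $\dv F(t)$ to the normal crossing divisor $\prod y_{ij}=0$, and it fixes each point $(0,t_0)$. By semicontinuity of log canonical thresholds \cite[Corollary 9.5.39]{La}, the second pair is log canonical along $X^T\times\A^1$. Its non-log-canonical locus is closed and $T$-stable, and $X$ is projective, so this locus is empty. The same argument applies to $(X,D)$.
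\end{proof}

\begin{lemma}\label{unit}
Let $\q\subset Q$ be a prime ideal such that $F(t)/f$ is squarefree in $\Bbbk(\q)[t]$. Then there are $u\in R_\rho$ and $u'\in(R_f)_{-\rho}$ with $uu'\notin\q$.
\end{lemma}

\begin{proof}
The graded ring $R'=R_f\otimes_QQ_\q$ has a local ring as its degree zero part. Hence its homogeneous non-units span a proper ideal $\p'$. Every nonzero homogeneous element of $R'/\p'$ is invertible, so $R'/\p'$ is a Laurent polynomial ring over $\Bbbk(\q)$. Thus $\p=R\cap\p'$ is prime and satisfies the hypotheses of Proposition~\ref{key}. So some $u\in R_\rho$ is a unit of $R'$. Clearing the denominator of its inverse gives $u'$.
\end{proof}

By Lemma~\ref{lc}, the divisor of $F(t)$ is reduced, so Lemma~\ref{unit} applies to $\q=0$. For large $m$ we obtain a nonzero element $f^mu'\in R_{m\xi-\rho}$. Since $L_\rho$ is ample, $-K_X$ is big.

It remains to find a klt boundary. Let $\pi\colon X'\to X$ be a log resolution of $(X,D)$ which also resolves the base ideal of the linear system spanned by the coefficients of $F(t)$. Write $K_{X'}+D'=\pi^*(K_X+D)$, and let $E$ be the sum of the components of $D'$ with coefficient $1$. Let $\mathcal D$ be the dual complex of $E$, viewed as the set of monomial valuations along the strata of $E$ whose weights have sum $1$. We use the following standard facts (see \cite{JM}). The space $\mathcal D$ is compact. For a nonzero section $\sigma$ of a line bundle, $\nu\mapsto\nu(\sigma)$ is continuous on $\mathcal D$. Up to scaling, each divisorial valuation with log discrepancy $0$ for $(X,D)$ is a rational point of $\mathcal D$. Note also that $\nu(f)>0$ on $\mathcal D$, because $X$ is smooth.

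\begin{lemma}\label{pole}
For each $\nu\in\mathcal D$ there are $m\ge1$ and $\sigma\in R_{m\xi}$ with $\nu(\sigma)<m\nu(f)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\nu\ge0$ on $Q$, and $\q=\{q\in Q\mid\nu(q)>0\}$ is a prime ideal. Let $Z$ be the center of $\nu$ on $X'$. Among the coefficients of $F(t)$, the least value of $\nu$ is attained by $f$. So $f$ generates the pulled-back base ideal at the generic point of $Z$, and $F(t)/f\in\O_{X',Z}[t]$.

The crepant pull-back of $(X\times\A^1,\dv F(t))$ has boundary $D'\times\A^1+\dv(F(t)/f)$. Near the generic point of $Z$, the divisor $D'$ is reduced with normal crossings, and $Z$ is the intersection of its components. By Lemma~\ref{lc} and repeated adjunction, the restriction of $\dv(F(t)/f)$ to $Z\times\A^1$ is log canonical, hence reduced, over the generic point of $Z$. So $F(t)/f$ is squarefree over $\C(Z)$. Both $\C(Z)$ and $\Bbbk(\q)$ embed in the residue field of $\nu$, so it is squarefree over $\Bbbk(\q)$ as well.

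Lemma~\ref{unit} now gives $u$ and $u'$ with $\nu(u')=-\nu(u)\le0$. Choose $l\ge1$ such that $l\rho+\xi$ is dominant. By global generation there is $\sigma\in R_{l\rho+\xi}$ with $\nu(\sigma)=0$. Then $\nu$ is negative on $\sigma(u')^l/f\in Q$, a contradiction.
\end{proof}

By compactness, and after taking powers, there are $\sigma_1,\dots,\sigma_r$ in a single $R_{m\xi}$ such that $\min_j\nu(\sigma_j)<m\nu(f)$ on all of $\mathcal D$. A very general linear combination $\sigma$ of the $\sigma_j$ satisfies $\nu(\sigma)<m\nu(f)$ at each of the countably many rational points of $\mathcal D$. Put
\[
\Delta_0=(1-c)D+\tfrac cm\dv(\sigma)\sim_\Q-K_X .
\]
Fix a log resolution of $D+\dv(\sigma)$. On it, a divisor with log discrepancy $0$ for $D$ has positive log discrepancy for $\Delta_0$ whenever $c>0$. The other divisors have positive log discrepancy when $c$ is small. So $(X,\Delta_0)$ is klt for small rational $c>0$.

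Write $-K_X\sim_\Q\Gamma+\Gamma'$ with $\Gamma$ ample and $\Gamma'$ effective. For small rational $c'>0$, the boundary $\Delta=(1-c')\Delta_0+c'\Gamma'$ is klt, and $-(K_X+\Delta)\sim_\Q c'\Gamma$ is ample. \qed

\subsection{Proof of Theorem~A\,(2)}
Let $\Bbbk$ have characteristic $p>0$. The twists of the Cartier operator $\mathrm{Fr}_*\omega_X^{1-p}\to\O_X$ give maps $R_{(p-1)\xi+p\lambda}\to R_\lambda$. Extending them by zero on the other degrees, we obtain an additive map $\Tr\colon R\to R$ with $\Tr(u^pv)=u\Tr(v)$.

For $v\in R_{(p-1)\xi}$, the element $\Tr(v)$ lies in $R_0=\Bbbk$. After rescaling the isomorphism $L_\xi\cong\omega_X^{-1}$, it is the $p$-th root of the coefficient of $\prod y_{ij}^{p-1}$ in $v$ in a fixed chart \cite[Section 1.3]{BK}. Extend $\Tr$ to $R[t]$ by sending $vt^j$ to $\Tr(v)t^{j/p}$ if $p\mid j$, and to $0$ otherwise. As in the initial term criterion of \cite{Kn}, Lemma~\ref{initial} gives
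\begin{equation}\label{trace}
\Tr\bigl(F(t)^{p-1}\bigr)=1 .
\end{equation}

We now adapt the splitting prime of Aberbach--Enescu \cite{AE}. Call a homogeneous element $u\in R$ \emph{good} if $\Tr^e(vu)=1$ for some $e\ge1$ and some homogeneous $v$. Since $R_0=\Bbbk$, the homogeneous elements that are not good are exactly the homogeneous elements of a graded ideal $\p$. By \eqref{trace}, $F(0)\notin\p$. If $\Tr^e(vu)=\Tr^{e'}(v'u')=1$, then $\Tr^{e+e'}((v'u')^{p^e}vu)=1$. Hence $\p$ is prime. Also $\Tr(\p)\subseteq\p$, because $\Tr^e(v\Tr(u))=\Tr^{e+1}(v^pu)$.

Thus $\Tr$ induces an operator on $\Bbbk(\p)[t]$ which satisfies $\Tr(u^pv)=u\Tr(v)$ and \eqref{trace}. If $q^2$ divides $F(t)$ in this ring, then $q^p$ divides $F(t)^{p-1}$, and so $q$ divides $1$. Hence $F(t)$ is squarefree. By Proposition~\ref{key}, some $u\in R_\rho$ is good. This means that $\O_X\to\mathrm{Fr}^e_*\O_X(\dv u)$ splits for some $e$. Since $\dv u$ is ample, $X$ is globally $F$-regular. \qed

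\subsection{An illustrating example}\label{ss:example}
Let $h=(3,3,5,5,5)$, and let $S=\mathrm{diag}(s_1,\dots,s_5)$ be invertible. Then $X$ is the Lusztig variety of the permutation $w=32541$, with open cell $\{gB\mid g^{-1}Sg\in BwB\}$. Put $Z=S-s_1$ and $v=e_2+e_3+e_4+e_5$. For a basis $u,u'$ of $\langle e_1,v\rangle$, consider the basis
\[
Zv,\quad u,\quad Z^2v,\quad u',\quad Z^3v
\]
of $\C^5$. Its flag depends only on the line $\C u$. In this basis, the lowest nonzero entries of the first four columns of $S$ lie in rows $3,2,5,4$. So all these flags lie in the open cell, which therefore contains a projective line and is not affine.

\section{Weak Fano Hessenberg varieties of classical type}

We return to $\Bbbk=\C$ and assume that $\xi$ is dominant. Let $P\supseteq B$ be the parabolic subgroup for which $L_\xi$ is the pull-back of an ample bundle on $G/P$. For $x\in H$, put
\[
\mathcal K_x=\{Y\in\Lie P\mid[Y,x]\in H\}/\mathfrak b .
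\]
Most of this section is devoted to the following statement.

\begin{proposition}\label{inj}
In types {\rm B}, {\rm C} and {\rm D}, there is $x\in H$ with $\mathcal K_x=0$.
\end{proposition}

\subsection{Preliminary notations}
We may take $G=Sp_N$ or $SO_N$, and we put $\eta=1$ or $\eta=-1$ respectively. Let $n=\lfloor N/2\rfloor$, with $n\ge4$ in type D. Put $i^*=N+1-i$, and let $\sg(i)\in\{1,0,-1\}$ be the sign of $i^*-i$. The defining form has $(e_i,e_{i^*})=1$ for $i\le i^*$, and $(e_i,e_j)=0$ for $j\ne i^*$. Let $\epsilon_i=-\epsilon_{i^*}$ be the weight of $e_i$.

An element $x\in\mathfrak g$ corresponds to the form $\kappa(u,v)=(u,xv)$, which is symmetric if $\eta=1$ and skew if $\eta=-1$. Let $\Lambda$ be the set of $(i,j)$ with $i+j\le N$ and $\epsilon_i+\epsilon_j\in\Phi^+\setminus I$. For $SO_N$, we add $(i,i)$ whenever $(i,i+1)\in\Lambda$. In type D, we apply the diagram automorphism exchanging $n$ and $n+1$ if necessary, so that row $n$ of $\Lambda$ is at least as long as row $n+1$. Then $\Lambda$ is a symmetric Young diagram, and $x\in H$ if and only if $\kappa(e_i,e_j)=0$ for all $(i,j)\in\Lambda$.

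Let $\lambda_i$ be the length of row $i$, and let $k$ be the number of diagonal boxes. Since $I$ contains the simple roots, $i+j<N$ on $\Lambda$ and $k\le n-1$; in type D, $k\le n-2$. Put $d(i)=N-i-\lambda_i$. Let $\mu(i)=\sg(i)$ for $k<i\le N-k$, and $\mu(i)=0$ otherwise. Write $\xi=\sum_{i\le n}\xi_i\epsilon_i$ and $\xi_{i^*}=-\xi_i$. The sum of the roots outside $I$ is $\sum_{i=1}^N\lambda_i\epsilon_i+\eta\sum_{i\le k}\epsilon_i$, so
\begin{equation}\label{xi}
\xi_i=d(i)-d(i^*)+\eta\mu(i)\qquad(1\le i\le N).
\end{equation}
By dominance, $\xi_b\ge\xi_a$ for $b<a$, except possibly for $(a,b)=(n+1,n)$ in type D.

The group $P$ stabilizes the subspaces $\langle e_i\mid\xi_i\ge c\rangle$. So the strictly lower triangular part $Y$ of a nonzero element of $\mathcal K_x$ is a nonzero solution of
\begin{align*}
&(Ye_i,e_j)+(e_i,Ye_j)=0&&\text{for }i+j\le N,\tag{E1}\\
&\kappa(Ye_i,e_j)+\kappa(e_i,Ye_j)=0&&\text{for }(i,j)\in\Lambda,\tag{E2}\\
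&Y_{ab}=0&&\text{if }\xi_a<\xi_b.\tag{E3}
\end{align*}
This remains true for the group of any form obtained by changing the values $(e_i,e_j)$ with $i+j>N+1$, provided that $e_{n+1}$ stays isotropic when $\xi_n<0$. Indeed, such a form is standard in another basis of the same flag. Each of the subspaces above is either a member of the flag or, if $\xi_n<0$, the second maximal isotropic subspace containing $e_1,\dots,e_{n-1}$.

We will choose a pair of forms and perturb one of them linearly in a parameter $z$. If Proposition~\ref{inj} fails, then (E1)--(E3) have a nonzero strictly lower triangular solution for every $z$. They then have a polynomial solution
\begin{equation}\label{series}
Y=Y^0+zY^1+\cdots,\qquad Y^0\ne0 .
\end{equation}
We derive a contradiction from $Y^0$ and $Y^1$.

\subsection{Arches}
Consider the path with $N$ up steps and $N$ down steps in which the $i$-th down step is preceded by exactly $N-\lambda_i$ up steps. Then $(i,j)\in\Lambda$ if and only if down step $i$ precedes up step $j^*$. The path is symmetric, and its reflection exchanges down step $i$ and up step $i^*$. Down step $i$ ends at height $d(i)$, and up step $i$ starts at height $d(i^*)$. The first half of the path consists of the down steps $\le k$ and the up steps $\le N-k$.

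Match up steps with down steps as parentheses. The part of the path from the partner of down step $i$ to that step is \emph{arch $i$}. Two arches are disjoint or nested, and the inner of two nested arches has the larger value of $d$. Let arch $\tau_0(i)$ be the reflection of arch $i$. Thus arch $i$ begins with up step $\tau_0(i)^*$, and for $b<a$,
\begin{equation}\label{nest}
(b,\tau_0(a))\in\Lambda\iff\text{arch $b$ is not inside arch $a$}.
\end{equation}

We call $i$ \emph{left} if $i\le k$, \emph{right} if $\tau_0(i)\le k$, and \emph{central} otherwise. The central arches are those which cross the middle of the path. Their indices $c_1<\dots<c_{N-2k}=N$ are fixed by $\tau_0$, and $d(c_j)=d(c_{j+1})+1$.

For $Sp_N$, let $\tau=\tau_0$. For $SO_N$, let $\tau$ agree with $\tau_0$ on non-central indices and exchange $c_{2j-1}$ with $c_{2j}$; it fixes $N$ if $N$ is odd. Put $wi=(\tau i)^*$, and let $o(i)$ be the sign of $\tau i-i$.

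Our unperturbed form $\kappa$ has $\kappa(e_i,e_j)\ne0$ exactly when $j=\tau i$, except that $\kappa(e_N,e_N)=0$ in type B. It vanishes on $\Lambda$. We choose it so that the ratios $\kappa(e_i,e_{i^*})/(e_i,e_{i^*})$, taken over all $i$ with $wi=i$, are distinct.

\begin{lemma}\label{shape}
\begin{itemize}
\item[(1)] If $i$ is not central, then $wi\ge i$.
\item[(2)] If $a$ is central and $\sg(a)=-1$, then $\xi_a\le0$. Call such an index \emph{critical} if $\xi_a=0$. In that case $\eta=-1$, $a\le N-k$, and $c^*\ge a$ for every central $c<a$. In particular, there is at most one critical index.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inequality says $i+\tau i\le N+1$, so we may assume $i\le k$. If $wi<i$, then up step $i$ is inside arch $i$. Hence $d(i^*)>d(i)$ and $\xi_i<0$, which contradicts dominance.

(2) Up step $a$ is inside arch $a$, so $d(a^*)\ge d(a)+1$. By \eqref{xi}, $\xi_a\le0$, and equality forces $\eta=-1$, $a\le N-k$ and $d(a^*)=d(a)+1$. If moreover $c<a$ is central and $c^*<a$, then up step $a$ is inside arch $c$. This gives $d(a^*)\ge d(c)+1\ge d(a)+2$, a contradiction.
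\end{proof}

\subsection{Chains}
A \emph{pair} $(a,b)$ always has $a>b$. It is \emph{linked} if $(b,\tau a)\in\Lambda$ and, for $SO_N$, also $b\ne\tau a$. For $SO_N$, let $\psi(i)=d(i)+1$ if $i\le k$, and $\psi(i)=d(i)$ otherwise.

\begin{lemma}\label{link}
A pair $(a,b)$ is linked if $G=Sp_N$ and $d(a)\ge d(b)$, or if $G=SO_N$ and $\psi(a)\ge\psi(b)$.
\end{lemma}

\begin{proof}
In both cases $d(a)\ge d(b)$, so arch $b$ precedes arch $a$. By \eqref{nest}, we get $(b,\tau a)\in\Lambda$ unless $G=SO_N$ and $a$ is central. In that case $b\le k$, and $d(\tau a)\ge d(a)-1\ge d(b)$, so we apply \eqref{nest} to the central index $\tau a$. Finally, for $SO_N$, the equality $b=\tau a$ would give $\psi(b)=\psi(a)+1$.
\end{proof}

The unperturbed equation (E1) at $(b,a^*)$ reads $Y_{ab}=\pm Y_{b^*a^*}$. For $SO_N$, it also gives $Y_{b^*b}=0$.

\begin{lemma}\label{step}
Let $Y$ be strictly lower triangular and satisfy {\rm(E3)}. Let $(a,b)$ be linked with $Y_{ab}\ne0$, and suppose that the unperturbed equation {\rm(E2)} holds at $(b,\tau a)$. Then $b\ne\tau a$ and $Y_{\tau b,\tau a}\ne0$, and for $i\in\{a,b\}$ we have
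\begin{equation}\label{mono}
wi\ge i,\qquad\sg(i)\ge o(i)\ge\sg(wi).
\end{equation}
If the unperturbed equation {\rm(E1)} also holds at $(wb,\tau a)$, then $Y_{wa,wb}\ne0$ and $(wa,wb)\ne(a,b)$.
\end{lemma}

\begin{proof}
Equation (E2) reads $\kappa(e_a,e_{\tau a})Y_{ab}+\kappa(e_b,e_{\tau b})Y_{\tau b,\tau a}=0$, which gives the first two claims. In particular $wa>wb$.

The inequality $wi\ge i$ means $i+\tau i\le N+1$, and it implies the inequalities of signs. The pair $(\tau b,\tau a)$ satisfies the same hypotheses as $(a,b)$, so it is enough to treat $i=a$. By Lemma~\ref{shape}\,(1), we may assume that $a$ is central. Then $b\le k$, so $b\le wb<wa$, and
\[
\xi_a\ge\xi_b\ge\xi_{wa}=-\xi_{\tau a}.
\]
Write $\{a,\tau a\}=\{c,c'\}$ with $c\le c'$, and suppose that $c'>c^*$. Lemma~\ref{shape}\,(2) gives $\xi_{c'}<0$. We claim that $\xi_c\le0$, which contradicts the displayed inequality. This is clear if $\sg(c)\le0$. Otherwise $c<c^*<c'$, so arch $c^*$ is inside arch $c'$. Then $d(c^*)\ge d(c')+1=d(c)$, and $\xi_c<0$ by \eqref{xi}. This proves \eqref{mono}.

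Equation (E1) now gives $Y_{wa,wb}\ne0$. If $(wa,wb)=(a,b)$, the two equations in $Y_{ab}$ and $Y_{b^*a^*}$ are independent by the choice of $\kappa$, which is impossible.
\end{proof}

A \emph{chain} of $Y$ is a sequence of positions $(a_t,b_t)$ of nonzero entries, each obtained from the previous one as in Lemma~\ref{step}. Both coordinates are non-decreasing along a chain and no pair repeats, so every chain is finite.

Each nonzero entry of $Y^0$ lies in a maximal chain $(a_t,b_t)_{1\le t\le\ell}$ of $Y^0$, along which $\xi_{a_t}=\xi_{b_t}$. By maximality,
\begin{equation}\label{ends}
\text{neither $(a_\ell,b_\ell)$ nor $(b_1^*,a_1^*)$ is linked.}
\end{equation}
For the second pair, note that otherwise $(\tau(a_1^*),\tau(b_1^*))$ would extend the chain backward. In the next two subsections we write
\[
\mathcal C=\{c\le n\mid o(c)=-1\}.
\]

\subsection{The symplectic case}
We perturb $\kappa$ by setting $\kappa(e_c,e_c)=z$ for $c\in\mathcal C$. Since $d((wi)^*)=d(i)$, summing \eqref{xi} along a chain gives
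\begin{equation}\label{sumC}
d(a_t)-d(b_t)=d(a_1^*)-d(b_1^*)-M_t(a)+M_t(b),
\end{equation}
where $M_t(a)=\sum_{s\le t}\mu(a_s)$, and similarly for $b$. By \eqref{mono}, a step of a chain sends $(k,n]$ beyond $n$, and sends $(n,N-k]$ beyond $N-k$. So each coordinate visits each of these intervals at most once, and $|M_t|\le1$.

Take a maximal chain of $Y^0$. By \eqref{ends}, Lemma~\ref{link} and \eqref{sumC},
\[
M_\ell(a)=1,\qquad M_\ell(b)=-1,\qquad d(a_1^*)-d(b_1^*)=1 .
\]
So the first coordinate meets $(k,n]$ but not $(n,N-k]$, and the second meets $(n,N-k]$ but not $(k,n]$. Let $(c,b)$ be the term with $c\in(k,n]$. Then $b\le k$ and $d(b)=d(c)$. This term is not the last, and $wc\notin(n,N-k]$, so $c$ is right. Hence $c\in\mathcal C$. Put $j=\tau c\le k$; then $j\ne b$.

If $j<b$, then arch $j$ precedes arch $b$, so $k<\tau b<c$. As $Y^0_{\tau b,j}\ne0$, we may then replace $(c,b)$ by $(\tau b,j)$, together with its maximal chain. Thus we may assume $b<j$.

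Now $(j,b)$ is linked, so $(b,c)\in\Lambda$. The coefficient of $z$ in (E2) at this box gives
\[
\kappa(e_j,e_c)Y^1_{jb}+\kappa(e_b,e_{\tau b})Y^1_{\tau b,c}+Y^0_{cb}=0 .
\]
By (E1), $Y^1$ is nonzero at $(b^*,j^*)$ or at $(c^*,wb)$. Start a chain of $Y^1$ there. In both cases $d(a_1^*)=d(b_1^*)$. We have $M_t(a)=M_t(b)=0$ in the first case, and $M_t(a)=-1$ in the second. So every term is linked, by \eqref{sumC} and Lemma~\ref{link}. Moreover $a_t>n$ and $b_t\notin(k,n]$. Hence neither $b_t$ nor $\tau a_t$ lies in $\mathcal C$, and (E2) at $(b_t,\tau a_t)$ is unperturbed. The chain therefore never ends, a contradiction.

\subsection{The orthogonal case}
Here $\psi(\tau i)=\psi(i)-o(i)$, and \eqref{xi} reads $\xi_i=\psi(i)-\psi(i^*)-\sg(i)$. Hence
\begin{equation}\label{psi}
\psi(wi)=\psi(i)+\xi_{wi}-o(i)+\sg(wi).
\end{equation}
A pair $(a,b)$ is a \emph{crossing} if $Y^0_{ab}\ne0$, $\sg(a)=-1$ and $\sg(b)=1$.

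\begin{lemma}\label{cross}
There is a crossing, and every crossing $(a,b)$ has $\psi(b)=\psi(a)+1$. If in addition $o(b)=1$ and $a$ is not central, then either $b=\tau a$, or $(a,b)$ is linked and $(wa,wb)$ is a crossing.
\end{lemma}

\begin{proof}
Take a maximal chain of $Y^0$. By \eqref{mono}, the sequence
\[
\sg(a_1),\ o(a_1),\ \sg(a_2),\ \dots,\ o(a_{t-1}),\ \sg(a_t)
\]
is non-increasing, so its alternating sum $\Sigma_t(a)$ lies in $\{-1,0,1\}$. The same holds for $b$. By \eqref{psi},
\[
\psi(a_t)-\psi(b_t)=\psi(a_1^*)-\psi(b_1^*)+\Sigma_t(a)-\Sigma_t(b).
\]
Now \eqref{ends} and Lemma~\ref{link} force $\Sigma_\ell(a)=-1$, $\Sigma_\ell(b)=1$ and $\psi(a_1^*)-\psi(b_1^*)=1$. Thus neither sequence contains $0$, and the number of terms $+1$ is even for $a$ and odd for $b$.

Let $t$ be minimal with $\sg(a_t)=-1$. If $t>1$, then $o(a_{t-1})=1$, and $b_{t-1}<a_{t-1}<\tau a_{t-1}<\tau b_{t-1}$ gives $o(b_{t-1})=1$. In either case, parity gives $\sg(b_t)=1$. So $(a_t,b_t)$ is a crossing.

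At any crossing of the chain, $\Sigma_t(a)=-1$ and $\Sigma_t(b)=1$, which gives the formula for $\psi$. For the last claim, $a$ is right and $b$ is left or central, so $(b,\tau a)\in\Lambda$ by \eqref{nest}. If $b\ne\tau a$, the chain continues, and parity gives $\sg(wb)=1$.
\end{proof}

Call a pair $(a,b)$ \emph{persistent} if $\psi(a)\ge\psi(b)$ and at least one of $o(a)$, $\sg(a)$ equals $-1$. Such a pair is linked. By \eqref{mono}, \eqref{psi} and (E3), its successor in a chain is again persistent. We will perturb only the defining form, so (E2) is unchanged. Since chains are finite, we have the following principle.
\begin{itemize}
\item[($*$)] Suppose that $Y^1$ is nonzero at a persistent pair $(a,b)$. Then the chain of $Y^1$ starting there has a last term $(w^{j-1}a,w^{j-1}b)$, where $j\ge1$, and $Y^1$ violates the unperturbed equation (E1) involving the entry at $(w^ja,w^jb)$. Moreover, \eqref{mono} holds at each of the $j$ terms.
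\end{itemize}

\medskip
\noindent\textbf{Case 1: $\xi_n\ge0$.}
We set $(e_{c^*},e_{c^*})=z$ for $c\in\mathcal C$. The crossings come in couples $(c^*,b)$, $(b^*,c)$ with $b<c\le n$ and $\xi_b=\xi_c=0$. We call $\{b<c\}$ a \emph{source} if moreover $c\in\mathcal C$. The matrix $Y^1$ satisfies the unperturbed equations (E1), except that
\begin{equation}\label{source}
Y^1_{cb}+Y^1_{b^*c^*}=-Y^0_{c^*b}\ne0\qquad\text{for each source }\{b<c\}.
\end{equation}

We first show that a source exists. Choose a crossing $(b^*,c)$ with $b<c$, first with $c$ maximal and then with $b$ minimal. Suppose that $o(c)=1$. If $b^*$ were central, it would be critical. Then $k<b<c$, so $c$ would be central with $c^*<b^*$, against Lemma~\ref{shape}\,(2). So $b^*$ is right. The equality $c=\tau(b^*)$ would give $wc=b<c$, against Lemma~\ref{shape}\,(1). Thus $(w(b^*),wc)$ is a crossing by Lemma~\ref{cross}. By Lemma~\ref{step}, this contradicts our choice. Hence $c\in\mathcal C$.

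Now let $\{b<c\}$ be any source. Lemma~\ref{cross} and $\xi_b=\xi_c=0$ give $\psi(b)=\psi(c)$ and $\psi(b^*)=\psi(c^*)$. So both pairs on the left of \eqref{source} are persistent. Apply ($*$) to one at which $Y^1$ is nonzero. After the first step, the first coordinate has $\sg=-1$. So the chain is stopped at $(b'^*,c'^*)$ for some source $\{b'<c'\}$. The preceding second coordinate is $\tau c'\le n$, so the chain cannot have started at $(b^*,c^*)$. Therefore it starts at $(c,b)$, and by \eqref{mono},
\begin{equation}\label{reach}
(w^jc,w^jb)=(b'^*,c'^*),\qquad o(w^tb)=1\quad(0\le t<j).
\end{equation}

We claim that $c^*$ is central. Suppose not. We show by induction on $t\le j$ that $(w^t(c^*),w^tb)$ is a crossing whose first coordinate is not central. For $t=j$ this contradicts \eqref{reach}. Assume the statement up to some $t<j$. If $w^tb=\tau w^t(c^*)$, then
\[
w^{t+1+s}b=(w^{t-s}(c^*))^*\le n\qquad(0\le s\le t).
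\]
So $2t+1<j$, and $c=w^{2t+1}b$ has $o(c)=1$, which is false. By Lemma~\ref{cross}, the next pair is thus a crossing. Its first coordinate exceeds $N-k$ and has $\xi$-value $0$, so it is not central by Lemma~\ref{shape}\,(2). This proves the claim.

So $c^*$ is critical for every source, and hence $c'=c$. By \eqref{reach}, $w^tb=(w^{j-t}c)^*$ for all $t$. If $j=2t$, the chain contains a pair of the form $(i^*,i)$, where $Y^1$ vanishes by (E1). If $j=2t+1$, it contains a pair of the form $(a,\tau a)$, which is not linked and so not persistent. Both are impossible.

\medskip
\noindent\textbf{Case 2: $\xi_n<0$.}
Then $G$ is of type D. By \eqref{xi}, $\xi_n=\lambda_{n+1}-\lambda_n$ and $\xi_{n-1}=2+\lambda_{n+2}-\lambda_{n-1}$. Since $\xi_{n-1}+\xi_n\ge0$, there is $m\le k$ with
\[
\lambda_{n-1}=\lambda_n=m,\qquad\lambda_{n+1}=\lambda_{n+2}=m-1 .
\]
Consequently $\xi_{n-1}=1$, $\xi_n=-1$, $\lambda_m=n$ and $\tau m=n+1$, and
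\begin{equation}\label{four}
\psi(n-1)-1=\psi(n)=\psi(n+1)=\psi(n+2)+1 .
\end{equation}

We first reduce to the case $o(n-1)=-1$. If $m<k$, then $\xi_m\ge\xi_{m+1}$ forces $\lambda_{m+1}=n-2$, so $\tau(n-1)=m+1<n-1$. If $m=k$, then $k+1,\dots,n$ are central, and
\[
0\le\xi_k-\xi_{k+1}=3-(n-k)-(\lambda_{N-k}-\lambda_{N+1-k}).
\]
So $k=n-3$ or $k=n-2$. If $k=n-3$, then $\tau(n-1)=n-2$. If $k=n-2$, the inequality gives $\lambda_{n+3}\ge n-4$. Since $\lambda_{n-3}\ge n+2$, the condition $\xi_{n-3}\ge\xi_{n-2}$ gives $\lambda_{n-3}=n+2$ and $\lambda_{n+4}=\lambda_{n+3}$. As $i+j<N$ on $\Lambda$, this forces $n=4$ and $\xi=2\varpi_3$. Triality carries this Hessenberg space to one with $\xi=2\varpi_1$, which is covered by Case 1.

Assume then that $o(n-1)=-1$, and set $(e_{n+2},e_n)=(e_{n+2},e_{n+1})=z$. The crossings come in couples $(n+1,b)$, $(b^*,n)$ with $b<n$. By (E3), the only equations (E1) for $Y^1$ that change are
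\[
Y^1_{n+1,n}=-Y^0_{n+2,n},\qquad Y^1_{n-1,b}+Y^1_{b^*,n+2}=-Y^0_{n+1,b}\quad(b\le n-2).
\]
Take a crossing $(n+1,b)$. If $b=n-1$, then $Y^1$ is nonzero at $(n+1,n)$. Otherwise it is nonzero at $(n-1,b)$ or at $(b^*,n+2)$. These pairs are persistent by \eqref{four} and Lemma~\ref{cross}, so ($*$) applies.

After one step, the first coordinate exceeds $n+2$. So the chain is stopped at a pair with second coordinate $n+2$, and the preceding second coordinate is $\tau(n-1)<n-1$. By \eqref{mono}, the chain starts at $(n-1,b)$, with $o(b)=1$ and $wb\ne n$. Now apply Lemma~\ref{cross} to $(n+1,b)$. Either $b=m$, or $(m^*,wb)$ is a crossing. In both cases $wb=n$, a contradiction.

This completes the proof of Proposition~\ref{inj}. \qed

\subsection{Proof of Theorem~B}
By Lemma~\ref{basic}, conditions (i) and (iii) both say that $\xi$ is dominant. It remains to show that $L_\xi$ is then big. In type A this is \cite[Theorem B]{AFZ}, and it also follows from Theorem~A.

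In types B, C and D, the condition $\mathcal K_x=0$ is open on $H$, and regular semisimple elements are dense in $H$. By Proposition~\ref{inj}, it holds for some regular semisimple $x\in H$. The space $\mathcal K_x$ is the kernel of the differential of $\Hess(x,H)\to G/P$ at the base point. So this morphism is generically finite onto its image, and $L_\xi$ has positive top self-intersection on $\Hess(x,H)$. The varieties $X$ and $\Hess(x,H)$ have the same class in $G/B$, namely the top Chern class of $G\times^B(\mathfrak g/H)$. So the nef bundle $L_\xi$ has positive top self-intersection on $X$, and it is big.

In type G$_2$, let $\alpha_1$ be the short simple root. There are five ideals containing the simple roots, with $\xi$ equal to
\[
-\varpi_1+\varpi_2,\quad-2\varpi_1+2\varpi_2,\quad-\varpi_1+2\varpi_2,\quad2\varpi_1+\varpi_2,\quad2\varpi_1+2\varpi_2 .
\]
Only the last two are dominant, and for them $L_\xi$ is ample. \qed

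\end{document}
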